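\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[totalheight=9.2in,totalwidth=6.15in,centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mO}{\mathcal O}
\newcommand{\mC}{\mathcal C}
\newcommand{\mI}{\mathcal I}
\newcommand{\mR}{\mathcal R}
\newcommand{\mL}{\mathcal L}
\newcommand{\mK}{\mathcal K}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for the contact process with dynamic edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linker and Remenik described how the critical infection rate of the contact process on dynamical percolation depends on the speed $v$ and the density $p$ of the environment. We give short, self-contained proofs of their four main theorems.
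1. As $v\to\infty$ the critical rate tends to the static one divided by $p$. We obtain this from an explicit comparison of generators, which does not use sharpness of the phase transition, works on every graph of bounded degree, and bounds the error by $O(1/v)$.
2. Extinction in logarithmic time for small $v$ on $\Z$, immunity for small $p$, and absence of immunity for $p$ close to $1$ all follow by counting walks on a fixed grid of boxes.
The first argument also gives the fast limit conjectured by Seiler and Sturm for long range edges.
\end{abstract}

\maketitle

\section{Introduction}

The contact process of Harris \cite{Har} describes an infection spreading through a fixed graph. A natural way to let the graph change is to open and close its edges independently, at speed $v$, keeping a fraction $p$ of them open. Linker and Remenik \cite{LR} introduced this model and proved four theorems about its critical infection rate, one for each of the regimes $v\to\infty$, $v\to0$, $p\to0$ and $p\to1$. Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} later treated small $v$ on $\Z^d$ by multiscale renormalization, and Deshayes and Marchand \cite{DM} showed that on $\Z^d$ survival is possible at every speed for some $p$ below the percolation threshold. Versions with unbounded degrees are studied in \cite{SS,COSS}, where only the upper bound on the critical rate is obtained as $v\to\infty$. See \cite{Val} for a survey.

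Our aim is to prove the four theorems of \cite{LR} more simply. The main gain concerns the first, which says that a fast environment may be replaced by its average. The proof in \cite{LR}, the only one we know of, couples two auxiliary infections and controls the number of times at which they separate. It rests on the theorem of Aizenman and Jung \cite{AJ} that the subcritical contact process on a transitive graph has finite susceptibility. We show instead, by a calculation with finite Markov chains, that the probability of surviving until any given time is at most that of an ordinary contact process with slightly adjusted rates. Nothing about the subcritical phase is needed.

The calculation combines two existing ideas. One is to keep track only of edges that have just transmitted the infection, as in the wait-and-see processes of \cite{JM,JLM,COSS}. The other is the duality function $q^{|A\cap B|}$ of Sudbury and Lloyd \cite{SL}, used with an inequality between generators as in the subduality of \cite{AS}. Lowering the recovery rate to make room for such an inequality also appears in \cite{Swa}. What we add is a dependence of $q$ on the site, chosen so that the refreshing of the tracked edges compensates for the correlations they carry.

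For the other three theorems we keep the mechanisms found in \cite{LR}: edges that stay closed trap the infection, and edges that stay open sustain it. We define good boxes through the Poisson marks of a bounded window, so that their dependence has finite range. The random partition, the FKG and generating function arguments, and the estimate on an edge conditioned on its past in \cite{LR} are then replaced by a union bound. The same bound gives survival, by the Lipschitz percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}, which we reproduce. No result from the papers above is assumed in the proofs.

Section \ref{sec:setting} contains the statements and Section \ref{sec:proofs} the proofs.

\section{Setting and results}\label{sec:setting}

\subsection{The CPDE}

Let $G=(V,E)$ be an infinite connected graph with degrees at most $D$. This covers $\Z$ and the vertex-transitive graphs considered in \cite{LR}. Fix $\lambda,v>0$ and $p\in[0,1]$. The \emph{contact process with dynamic edges} (CPDE) consists of an environment $\zeta_t\in\{0,1\}^E$ and a set $\eta_t\subseteq V$ of infected sites. Each edge is \emph{refreshed} at rate $v$, and is then declared open (state $1$) with probability $p$ and closed otherwise. Unless we say otherwise, the edges are initially open independently with probability $p$. An infected site recovers at rate $1$ and transmits the infection at rate $\lambda$ across each open edge incident to it.

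We write $\eta^A_t$ for the infection started from $A$, abbreviate $\eta^{\{x\}}_t$ to $\eta^x_t$, and set $\tau^A=\inf\{t:\eta^A_t=\emptyset\}$. The process \emph{survives} if $\P(\tau^{\{x\}}=\infty)>0$ for some site $x$, and \emph{dies out} otherwise. The critical rate is
\[\lambda_0(v,p)=\inf\{\lambda>0:\text{the CPDE survives}\}\in[0,\infty].\]
For $p=1$ we get the ordinary contact process on $G$, whose critical rate we call $\bar\lambda$.

\subsection{Main results}

We begin with two comparisons with ordinary contact processes. The first is known: it is deduced in \cite{LR} from a theorem of Broman \cite{Bro}. We give a direct proof.

\begin{proposition}\label{prop:below}
The infection $\eta$ stochastically dominates a contact process on $G$ with infection rate $\lambda pv/(v+\lambda)$ and recovery rate $1$.
\end{proposition}

The second goes in the opposite direction and is the main new step.

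\begin{proposition}\label{prop:above}
Suppose that $v>D+1$, put
\[q=\frac{D+1}{v},\qquad \mu=\frac{\lambda p}{1-q},\qquad r=1-qD\mu,\]
and suppose that $r>0$. Let $\xi$ be the contact process on $G$ with infection rate $\mu$ and recovery rate $r$. Then for all $o\in V$ and $t\ge0$,
\[\P(\eta^o_t\ne\emptyset)\le\P(\xi^o_t\ne\emptyset).\]
\end{proposition}

In both propositions the rates tend to $\lambda p$ and $1$ as $v\to\infty$. This gives \cite[Thm.~2.3]{LR}, together with a rate of convergence.

\begin{theorem}\label{thm:fast}
If $p\in(0,1]$, then $\lambda_0(v,p)\to\bar\lambda/p$ as $v\to\infty$. More precisely, for $v>\max\{D+1,\bar\lambda/p\}$,
\begin{equation}\label{eq:rate}
\frac{\bar\lambda}{p}\cdot\frac{v-D-1}{v+D(D+1)\bar\lambda}\;\le\;\lambda_0(v,p)\;\le\;\frac{\bar\lambda}{p}\cdot\frac{v}{v-\bar\lambda/p}.
\end{equation}
\end{theorem}

The next three statements are the remaining theorems of \cite[Sec.~2.2]{LR}, with explicit constants in the bounds on the extinction time. On $\Z$, a slow environment kills any given infection.

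\begin{theorem}\label{thm:slow}
Let $G=\Z$, $p\in[0,1)$ and $\lambda>0$. For all sufficiently small $v>0$,
\[\E(\tau^A)\le v^{-1}(\log|A|+3)\quad\text{for every finite nonempty }A\subseteq\Z.\]
In particular, $\lambda_0(v,p)\to\infty$ as $v\to0$.
\end{theorem}

At any fixed speed, a low enough density kills all infections. This is called \emph{immunity} in \cite{LR}.

\begin{theorem}\label{thm:immune}
For every $v>0$ there is $p_0(v)\in(0,1)$ such that, for $0<p<p_0(v)$ and all $\lambda>0$,
\[\E(\tau^A)\le p^{-1/2}(\log|A|+3)\quad\text{for every finite nonempty }A\subseteq V.\]
In particular, $\lambda_0(v,p)=\infty$ for $p<p_0(v)$.
\end{theorem}

At high density, no speed produces immunity.

\begin{theorem}\label{thm:dense}
There is $p_1\in(0,1)$ such that $\lambda_0(v,p)<\infty$ whenever $p_1<p<1$ and $v>0$.
\end{theorem}

Since $\lambda_0$ is non-increasing in $p$, the last two theorems show that the densities for which some speed produces immunity form an interval from $0$ to a threshold in $(0,1)$.

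\subsection{Extension to long range edges}

Our proof of Theorem \ref{thm:fast} uses the degree bound only to control two sums. Let $G$ now be any countable graph, possibly complete. Give each edge $e$ its own density $p_e\in[0,1]$ and speed $vc_e>0$, and assume that
\[P=\sup_x\sum_{e\ni x}p_e<\infty,\qquad S=\sup_x\sum_{e\ni x}c_e^{-1}<\infty.\]

\begin{theorem}\label{thm:long}
As $v\to\infty$, the critical rate of this model converges to the critical value of $\lambda$ for the contact process with recovery rate $1$ and infection rate $\lambda p_e$ across each edge $e$.
\end{theorem}

This includes Conjecture 1 of Seiler and Sturm \cite{SS}, whose hypotheses imply $P,S<\infty$. This more general setting is used only in Section \ref{sec:long}.

\section{Proofs}\label{sec:proofs}

\subsection{Graphical representation}\label{sec:graphical}

We use the standard construction, with time running over all of $\R$. Take independent Poisson processes of opening marks $\mO^e$, closing marks $\mC^e$ and infection marks $\mI^e$ on each edge, with rates $vp$, $v(1-p)$ and $\lambda$, and of recovery marks $\mR^x$ on each site, with rate $1$. The edge $e$ is open at time $t$ if the last mark of $\mO^e\cup\mC^e$ up to time $t$ belongs to $\mO^e$. To start from a prescribed $\zeta_0$, use it in place of the marks at negative times.

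A \emph{path} is a right-continuous function $\gamma:[s,t]\to V$ with finitely many jumps, each across some edge $e$ at a time of $\mI^e$, such that $u\notin\mR^{\gamma(u)}$ for all $u\in[s,t]$. It is \emph{valid} if every edge is open when it is crossed. Then $\eta^A_t$ is the set of endpoints of valid paths on $[0,t]$ that start in $A$. The ordinary contact process $\xi$ is obtained by allowing all paths.

Three facts can be read off from this. First, $\eta^A_t=\bigcup_{x\in A}\eta^x_t$, and $\eta^A_t$ is stochastically increasing in $\zeta_0$, $\lambda$ and $p$. Second, $\P(\eta^o_t\ne\emptyset)$ and $\P(\xi^o_t\ne\emptyset)$ are the increasing limits of the same quantities on finite subgraphs exhausting $G$. Third, reversing time gives $\P(o\in\xi^V_t)=\P(\xi^o_t\ne\emptyset)$.

\subsection{Proof of Proposition \ref{prop:below}}

We may assume that $p>0$. By the intermediate value theorem there is $a\in(0,p]$ with
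\[v(p-a)=\lambda a(1-a).\]
The right side is at most $\lambda a$, so $a\ge pv/(v+\lambda)$. Consider an edge that is initially open with probability $a$, and let $\sigma>0$ be the time of the first infection mark that finds it open. The functions $f(t)=\P(\sigma>t)$ and $g(t)=\P(\sigma>t,\text{ the edge is open at time }t)$ satisfy
\[f'=-\lambda g,\qquad g'=vpf-(v+\lambda)g,\qquad f(0)=1,\quad g(0)=a.\]
By the choice of $a$, the solution is $f(t)=e^{-\lambda at}$, $g=af$. So $\sigma$ is exponential with rate $\lambda a$.

Now add closings to each edge of the CPDE: close it with probability $1-a/p$ at time $0$, and with probability $1-a$ just after each infection mark that finds the modified edge open. This only removes valid paths. The modified edge is open with probability $a$ at time $0$ and after each such mark. By the strong Markov property these marks form a Poisson process of rate $\lambda a$, independently for different edges. \qed

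\subsection{Proof of Proposition \ref{prop:above}}\label{sec:above}

By Section \ref{sec:graphical} we may assume that $G$ is finite.

\smallskip\noindent\emph{Step 1: removing the environment.}
Think of an edge as \emph{revealed} from the moment it transmits the infection until it is next refreshed, and forbid its endpoints to recover in the meantime. Formally, let $d_R(x)$ be the number of edges of $R\subseteq E$ at $x$, and let $\partial A$ be the set of edges with exactly one endpoint in $A\subseteq V$. On the pairs $(A,R)$ such that every edge of $R$ has both endpoints in $A$, consider the Markov chain that jumps to
\begin{align*}
&\text{(i)}\quad (A\setminus\{x\},R)&&\text{at rate $1$, for each $x\in A$ with $d_R(x)=0$,}\\
&\text{(ii)}\quad (A,R\setminus\{e\})&&\text{at rate $v$, for each $e\in R$,}\\
&\text{(iii)}\quad (A\cup e,R\cup\{e\})&&\text{at rate $\lambda p$, for each $e\in\partial A$.}
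\end{align*}
Let $\mL$ be its generator and let $(A_t,R_t)$ be the chain started from $(\{o\},\emptyset)$. We claim that
\begin{equation}\label{eq:step1}
\P(\eta^o_t\ne\emptyset)\le\P(A_t\ne\emptyset).
\end{equation}

Let $\pi_R$ be the law under which the edges of $R$ are open and the others are open independently with probability $p$. For arbitrary $A$ and $R$, let $\theta_t(A,R)$ be the probability that $\eta^A_t\neq\emptyset$ when $\zeta_0$ has law $\pi_R$. It is increasing in $A$ and $R$. Refreshing $e$ turns $\pi_R$ into $\pi_{R\setminus\{e\}}$, and $\zeta(e)\,\pi_R(d\zeta)=p\,\pi_{R\cup\{e\}}(d\zeta)$ for $e\notin R$. If $(A,R)$ is a state of the chain, then $R\cap\partial A=\emptyset$, so integrating the backward equation of the CPDE against $\pi_R$ gives
\begin{align*}
\partial_t\theta_t(A,R)={}&\sum_{x\in A}\big[\theta_t(A\setminus\{x\},R)-\theta_t(A,R)\big]+v\sum_{e\in R}\big[\theta_t(A,R\setminus\{e\})-\theta_t(A,R)\big]\\
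&+\lambda p\sum_{e\in\partial A}\big[\theta_t(A\cup e,R\cup\{e\})-\theta_t(A,R\cup\{e\})\big].
\end{align*}
Drop the terms with $d_R(x)>0$ from the first sum, and replace $\theta_t(A,R\cup\{e\})$ by $\theta_t(A,R)$ in the last. By monotonicity this can only increase the right side, so $\partial_t\theta_t\le\mL\theta_t$. Hence $s\mapsto\E\,\theta_{t-s}(A_s,R_s)$ is non-decreasing on $[0,t]$, and comparing $s=0$ with $s=t$ gives \eqref{eq:step1}.

\smallskip\noindent\emph{Step 2: comparison with $\xi$.}
For a state $(A,R)$ and a set $B\subseteq V$, define
\[H(A,R;B)=\prod_{x\in A\cap B}h(x),\qquad\text{where}\quad h(x)=q-\frac{d_R(x)}{v}\in(0,q].\]
Let $\mK$ be the generator of $\xi$, acting on the variable $B$. Put
\[w=\sum_{x\in A\cap B}\Big(\frac1{h(x)}-1\Big)\ge\frac{1-q}{q}\,|A\cap B|,\]
and let $m$ be the number of edges between $A\setminus B$ and $B\setminus A$. We will show that
\begin{equation}\label{eq:gen}
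\frac{\mK H}{H}\;\le\;rw-\lambda pm\;\le\;\frac{\mL H}{H}.
\end{equation}

The recoveries of $\xi$ contribute exactly $rw$ to $\mK H/H$. Its infections never increase $H$, and an infection across one of the $m$ edges multiplies $H$ by at most $q$. Since $\mu(1-q)=\lambda p$, the first inequality follows.

For the second, a jump of type (i) at $x\in A\cap B$ contributes $1/h(x)-1$ to $\mL H/H$. A jump of type (ii) multiplies $H$ by
\[\prod_{x\in e\cap B}\Big(1+\frac1{vh(x)}\Big)\ge1+\sum_{x\in e\cap B}\frac1{vh(x)},\]
so these jumps contribute at least $1/h(x)$ for each $x\in A\cap B$ with $d_R(x)>0$. Types (i) and (ii) together thus contribute at least $w$. A jump of type (iii) contributes at least $-\lambda p$, and contributes nothing unless $e$ meets $B$. An edge of $\partial A$ that meets $B$ either has an endpoint in $A\cap B$ or is one of the $m$ edges. Therefore
\[\frac{\mL H}{H}\ge w-\lambda pD|A\cap B|-\lambda pm\ge(1-qD\mu)w-\lambda pm,\]
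which completes the proof of \eqref{eq:gen}.

Take $\xi^V$ independent of the chain. By \eqref{eq:gen}, the function $s\mapsto\E\,H(A_s,R_s;\xi^V_{t-s})$ has non-negative derivative on $[0,t]$. Comparing $s=0$ with $s=t$, we get
\[1-(1-q)\,\P(o\in\xi^V_t)\le\E\,H(A_t,R_t;V)\le1-(1-q)\,\P(A_t\ne\emptyset).\]
So $\P(A_t\ne\emptyset)\le\P(o\in\xi^V_t)=\P(\xi^o_t\ne\emptyset)$, and \eqref{eq:step1} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:fast}}

If $\lambda$ exceeds the right side of \eqref{eq:rate}, then $\lambda pv/(v+\lambda)>\bar\lambda$, and the CPDE survives by Proposition \ref{prop:below}. If $\lambda$ is smaller than the left side, then $\mu(1+qD\bar\lambda)<\bar\lambda$, that is, $\mu<r\bar\lambda$. So $r>0$ and $\xi$ is a time change of a contact process with infection rate $\mu/r<\bar\lambda$ and recovery rate $1$. By Proposition \ref{prop:above}, the CPDE dies out. \qed

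\subsection{A counting lemma}

The remaining proofs share the following setup. Given $T>0$, let $J_n=[nT,(n+1)T]$. Call an edge $e$ \emph{$n$-shut} if $\mC^e$ meets $J_{n-1}$ and $\mO^e$ does not meet $J_{n-1}\cup J_n$. Call it \emph{$n$-held} if the same is true with $\mO^e$ and $\mC^e$ exchanged. An $n$-shut edge is closed throughout $J_n$, and an $n$-held edge is open throughout $J_n$. These events have probabilities $\kappa(p,vT)$ and $\kappa(1-p,vT)$, where
\[\kappa(p,M)=\big(1-e^{-(1-p)M}\big)e^{-2pM}.\]

In each proof we choose a graph $\Gamma$ with degrees at most $D$ and declare each \emph{box} $(k,n)\in\Gamma\times\N$ good or bad, where $\N=\{0,1,\dots\}$. We say that bad boxes are \emph{sparse} if
\begin{itemize}
\item each box is bad with probability at most $\varepsilon=(D+2)^{-4(D+1)}$, and
\item the vertices of $\Gamma$ can be given $D+1$ colors so that the boxes $(k,n)$ with a given color of $k$ and a given parity of $n$ are bad independently.
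\end{itemize}
Among any $m$ boxes, at least $m/(2D+2)$ share both color and parity. So in the sparse case
\begin{equation}\label{eq:sparse}
\P(\text{$m$ given distinct boxes are all bad})\le(D+2)^{-2m}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $(V_k)_{k\in\Gamma}$ be a partition of $V$ in which neighboring sites have equal or neighboring indices. Suppose that bad boxes are sparse and that, when $(k,n)$ is good, no valid path defined on all of $J_n$ visits $V_k$. Then $\E(\tau^A)\le T(\log|A|+3)$ for every finite nonempty $A$.
\end{lemma}

\begin{proof}
Suppose that $\eta^x_{nT}\ne\emptyset$, where $n\ge1$, and take a valid path on $[0,nT]$ starting at $x$. For $j=0,\dots,n-1$ in turn, list the boxes $(k,j)$ as the path visits the sets $V_k$ during $J_j$. This gives a nearest-neighbor walk through bad boxes of $\Gamma\times\N$, from a box of row $0$ determined by $x$ to row $n-1$. Erase its loops and keep the first $n$ boxes. There are at most $(D+2)^n$ possible outcomes, so \eqref{eq:sparse} gives $\P(\eta^x_{nT}\ne\emptyset)\le(D+2)^{-n}\le e^{-n}$. Hence
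\[\E(\tau^A)\le T\sum_{n\ge0}\min\{1,|A|e^{-n}\}\le T(\log|A|+3).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

Take $D=2$, $\Gamma=\Z$, $T=1/v$ and $V_k=\{kL,\dots,(k+1)L-1\}$, and put $W_k=V_{k-1}\cup V_k\cup V_{k+1}$. Call $(k,n)$ good if each of $V_{k-1}$ and $V_{k+1}$ contains an $n$-shut edge, and no path on $J_n$, valid or not, stays in $W_k$. A valid path on $J_n$ that visits $V_k$ would be confined to $W_k$ by the two shut edges, so there is no such path when the box is good.

The state of $(k,n)$ depends only on the marks inside $W_k$ during $J_{n-1}\cup J_n$, so we may color $k$ by its residue modulo $3$. A box is bad with probability at most
\[2\big(1-\kappa(p,1)\big)^{L-1}+\P(\sigma_L>1/v),\]
where $\sigma_L$ is the extinction time of the ordinary contact process with rate $\lambda$ on a fully infected segment of $3L$ sites. Since $\kappa(p,1)>0$, we can fix $L$ so that the first term is at most $\varepsilon/2$. Since $\sigma_L$ is almost surely finite and its law does not depend on $v$, the second term is at most $\varepsilon/2$ for all small $v$. Lemma \ref{lem:count} now applies. \qed

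\subsection{Proof of Theorem \ref{thm:immune}}

Take $\Gamma=G$, $V_x=\{x\}$ and $T=p^{-1/2}$. Call $(x,n)$ good if all edges at $x$ are $n$-shut and $\mR^x$ meets $J_n$. A valid path on $J_n$ that visits $x$ would then have to stay at $x$ and meet a recovery mark, so there is none. Any proper coloring of $G$ with $D+1$ colors gives the required independence. A box is bad with probability at most
\[D\big(1-\kappa(p,v/\sqrt p\,)\big)+e^{-1/\sqrt p}.\]
This does not involve $\lambda$ and tends to $0$ as $p\to0$. So Lemma \ref{lem:count} applies for all $\lambda$ once $p$ is small enough. \qed

\subsection{Proof of Theorem \ref{thm:dense}}

The graph $G$ contains a ray, and it is enough to prove survival there. Label its sites $-1,0,1,\dots$, and take $D=2$, $\Gamma=\N$ and $T=1/(v\sqrt{1-p})$. Call $(x,n)$ good if
\begin{itemize}
\item[(a)] both edges at $x$ are $n$-held, and
\item[(b)] for each $y\in\{x-1,x,x+1\}$, some path on $J_n$ goes from $x$ to $y$ within these three sites.
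\end{itemize}
In a good box the paths in (b) are valid. Condition (a) has probability $\kappa(1-p,1/\sqrt{1-p}\,)^2$, which does not involve $v$ and tends to $1$ as $p\to1$. Choose $p_1$ so that it is at least $1-\varepsilon/2$ for $p_1<p<1$, and fix such a $p$ and any $v>0$.

The recovery marks of the three sites cut $J_n$ into finitely many intervals. Condition (b) holds if each interval contains infection marks on the left, the right and again the left edge, in this order, because such a triple spreads the infection from any one of the sites to all three. So (b) has probability at least $1-\varepsilon/2$ for large $\lambda$. Coloring $x$ modulo $3$, we see that bad boxes are then sparse.

We now follow \cite{DDGHS}. Call a box \emph{reachable} if some walk in $\N\times\N$ leads to it from the column $\{0\}\times\N$ using the steps
\[(x,n)\to(x-1,n\pm1),\qquad\text{and}\qquad(x,n)\to(x+1,n)\ \text{ provided that $(x,n)$ is bad}.\]
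If $(x,n)$ is reachable, the walk can be taken self-avoiding. It then has some length $m\ge x$, and at least $m/2$ of its steps go to the right, from distinct bad boxes. There are at most $3^m$ candidate walks of length $m$ ending at $(x,n)$. By \eqref{eq:sparse},
\[\P\big((x,n)\text{ is reachable}\big)\le\sum_{m\ge x}3^m4^{-m}=4(3/4)^x.\]
By the Borel--Cantelli lemma, almost surely every row $n$ has a rightmost reachable box $(x_n,n)$. This box is good, since otherwise the walk could step to the right. The diagonal steps show that $|x_{n+1}-x_n|\le1$. Hence for every $n$ there is a valid path on $J_n$ from $x_n$ to $x_{n+1}$, and the infection started at $x_0$ lives forever. Since $x_0$ takes countably many values, the CPDE survives. \qed

\subsection{Proof of Theorem \ref{thm:long}}\label{sec:long}

Define the process by paths, as in Section \ref{sec:graphical}. Apply the proof of Proposition \ref{prop:below} to each edge. Since $c_e\ge1/S$, it shows that $\eta$ dominates the contact process with infection rates $\lambda p_e/(1+\lambda S/v)$.

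For the other direction, take $v$ large and repeat Section \ref{sec:above} with rates $vc_e$ in (ii) and $\lambda p_e$ in (iii), and with
\[q=\frac{2S}{v},\qquad h(x)=q-\sum_{e\in R,\,e\ni x}\frac1{vc_e},\qquad \mu_e=\frac{\lambda p_e}{1-q},\qquad r=1-\frac{q\lambda P}{1-q}.\]
Step 1 is unchanged. In Step 2 we still have $0<h\le q$, and removing $e$ from $R$ raises $h$ at its endpoints by $1/(vc_e)$ at rate $vc_e$. So the calculation stands, with $pD$ replaced by $P$ and $pm$ by the sum of $p_e$ over the edges between $A\setminus B$ and $B\setminus A$. Thus $\eta$ dies out whenever the contact process with recovery rate $1$ and infection rates $\mu_e/r=\lambda p_e/(1-q-q\lambda P)$ does. In both comparisons the rates are $\lambda p_e$ times a factor that does not depend on $e$ and tends to $1$ as $v\to\infty$, and the theorem follows. \qed

\end{document}
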